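\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[boxruled,linesnumbered]{algorithm2e}
\def\bbeta{{\bm\beta}}
\def\btheta{{\bm\theta}}
\def\bpsi{{\bm\psi}}
\def\bz{\mathbf z}
\def\bh{\mathbf h}
\def\bv{\mathbf v}
\def\bu{\mathbf u}
\def\be{\mathbf e}
\def\bd{\mathbf d}
\def\bx{\mathbf x}
\def\bw{\mathbf w}
\def\cF{\mathcal F}
\def\cE{\mathcal E}
\def\cV{\mathcal V}
\def\cT{\mathcal T}
\def\Pn{\mathbb P_n}
\def\var{\mathrm{var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{\bf Uniqueness and Global Convergence of Broken Adaptive Ridge Regression for High-Dimensional Competing Risks Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kawaguchi, Shen, Suchard and Li derived a coordinate-wise thresholding equation for broken adaptive ridge (BAR) regression in the Fine--Gray model and based the cycBAR algorithm on it. We show that, with probability tending to one, this equation has exactly one solution in the whole parameter space. The result holds for the exact pseudo likelihood and allows exponentially many bounded covariates. The solution selects the true model, and we give a necessary and sufficient condition for its equivalence to the oracle estimator. The proof rests on a deterministic inequality: with sample size $n$ and penalty $\lambda_n$, no BAR fixed point has more than $n/\lambda_n$ nonzero coordinates. We also address the open question of whether cycBAR converges. It can fail from every initial value, even with one covariate. It converges for almost every quadratic problem, and a simple safeguard makes it converge on every data set. The safeguarded algorithm thus finds the unique solution from any initial value, without screening.
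\end{abstract}

\section{Introduction}
Disease registries and health record systems store thousands of attributes for each patient, and the outcomes they record are often subject to competing risks. Sparse regression for such data must be fitted by inexpensive iterative algorithms. When the underlying problem is nonconvex, a statistical guarantee is useful only if it applies to the point that the algorithm returns.

This paper gives such a guarantee for broken adaptive ridge (BAR) regression, the limit of a sequence of reweighted ridge fits (Frommlet and Nuel, 2016; Dai et al., 2018). Kawaguchi et al.\ (2021) extended BAR to the proportional subdistribution hazards (PSH) model of Fine and Gray (1999). Their Theorem 1 expresses the fixed point of a quadratic approximation to the BAR iteration through a thresholding equation, which their \textsc{cycBAR} algorithm iterates one coordinate at a time. That theorem presupposes a distinguished fixed point. There are usually many, and the zero vector is always one of them. Existence and uniqueness for the thresholding equation were not established, and convergence of \textsc{cycBAR} was left as an open problem. Their oracle property concerns the original iteration and requires the number of covariates to satisfy $p_n^4/n\to0$.

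Later work obtains oracle properties for BAR with $p_n>n$ after a screening step (Sun et al., 2022) and applies the cyclic update to other models (Seon et al., 2026). The closest high-dimensional result is that of Cubadda et al.\ (2026), who derive estimation and prediction bounds from the thresholding equation for vector autoregressions of polynomial dimension. For the PSH model, Hou et al.\ (2019) study the LASSO and its bias correction. For other nonconvex penalties, uniqueness is known among sparse local solutions (Zhang and Zhang, 2012) or within an $\ell_1$ ball (Loh and Wainwright, 2017). Oracle properties in the Cox model are known for a suitable local solution (Bradic et al., 2011) and for a two-stage procedure (Fan et al., 2021).

We make three contributions.
\begin{enumerate}
\item We prove that the thresholding equation has a unique solution in all of $\mathbb R^{p_n}$ and that it selects the true model, provided that $\lambda_n$ exceeds a multiple of $\log p_n$ and a signal condition holds (Theorem \ref{th:main}). No side constraint is imposed. We find the exact order of the distance between this solution and the oracle estimator, and show that neither condition can be dropped (Theorem \ref{th:sharp}).
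\item We show that \textsc{cycBAR} need not converge, and give a safeguarded version that always does (Theorem \ref{th:conv}).
\item We show that the original BAR estimator always exists (Theorem \ref{th:sparse}). It equals the unique solution when $p_n=o(na_n^2)$, where $a_n$ is the smallest signal, but can collapse to zero when $p_n/n^3\to\infty$ (Theorem \ref{th:ridge}).
\end{enumerate}

Section \ref{s:model} fixes notation. Sections \ref{s:bar} and \ref{s:cyc} contain the deterministic results, and Sections \ref{s:unique} and \ref{s:ridge} the statistical ones. Section \ref{s:disc} describes what remains open. Regularity conditions and proofs are collected in the Supplementary Material that follows the references.

\section{Methodology}
\subsection{Competing risks data and the pseudo likelihood}\label{s:model}
Subject $i=1,\ldots,n$ has event time $T_i$, cause $\epsilon_i\in\{1,2\}$, censoring time $C_i$ and covariates $\bz_i\in\mathbb R^{p_n}$. We observe $X_i=T_i\wedge C_i$, $\delta_i=I(T_i\le C_i)$, $\delta_i\epsilon_i$ and $\bz_i$. The PSH model on $[0,\tau]$ is
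\begin{equation}\label{eq:model}
F_1(t;\bz)=\Pr(T\le t,\epsilon=1\mid\bz)=1-\exp\Big\{-e^{\bz'\bbeta_0}\int_0^th_{10}(s)\,ds\Big\}.
\end{equation}
Let $\cE=\{i:\delta_i\epsilon_i=1,\ X_i\le\tau\}$, let $\hat G$ be the Kaplan--Meier estimator of $G(t)=\Pr(C_i\ge t)$, and put
\[
\hat W_k(t)=I(X_k\ge t)+I(X_k<t,\ \delta_k\epsilon_k=2)\,\hat G(t)/\hat G(X_k).
\]
These weights lie in $[0,1]$ and are nonincreasing in $t$. The log-pseudo likelihood is
\[
l(\bbeta)=\sum_{i\in\cE}\log\pi_{ii}(\bbeta),\qquad
\pi_{ik}(\bbeta)=\frac{\hat W_k(X_i)e^{\bz_k'\bbeta}}{\sum_m\hat W_m(X_i)e^{\bz_m'\bbeta}}.
\]
Regarding $\pi_i=(\pi_{ik})_k$ as a distribution on the subjects, we have $\dot l=\sum_{i\in\cE}(\bz_i-E_{\pi_i}\bz)$ and $-\ddot l=\sum_{i\in\cE}\var_{\pi_i}(\bz)$. Let $K\ge1$ bound all $|z_{ij}|$. Then $l$ is concave and real analytic, and
\begin{equation}\label{eq:crude}
l\le0,\qquad|\dot l_j|\le2Kn,\qquad|\ddot l_{jk}|\le K^2n .
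\end{equation}
Throughout, a data set is assumed to have no ties among the times in $\cE$, and no covariate that is constant on every risk set. The latter means that $\ddot l_{jj}<0$.

\subsection{The BAR estimator and its fixed points}\label{s:bar}
For $\lambda_n>0$, let $g(\bbeta)$ minimize
\begin{equation}\label{eq:g}
-2l(\btheta)+\lambda_n\sum_{j:\beta_j\ne0}\theta_j^2/\beta_j^2
\end{equation}
over the vectors $\btheta$ that vanish wherever $\bbeta$ does. The BAR iteration is $\bbeta^{(k+1)}=g(\bbeta^{(k)})$. The BAR estimator is its limit when $\bbeta^{(0)}$ minimizes $-2l(\bbeta)+\xi_n\|\bbeta\|_2^2$, where $\xi_n>0$. The first-order condition for (\ref{eq:g}) is
\begin{equation}\label{eq:foc}
\lambda_ng_j(\bbeta)=\beta_j^2\,\dot l_j\{g(\bbeta)\},\qquad j=1,\ldots,p_n.
\end{equation}
Hence $\bbeta$ is a fixed point of $g$ if and only if $\beta_j\dot l_j(\bbeta)=\lambda_n$ whenever $\beta_j\ne0$.

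\begin{theorem}[Existence and sparsity]\label{th:sparse}
For every data set and every $\lambda_n>0$:
\begin{itemize}
\item[(a)] the BAR iteration converges to a fixed point of $g$ from every initial value;
\item[(b)] $\bbeta'\dot l(\bbeta)\le n$ for all $\bbeta$, so every fixed point of $g$ satisfies $\|\bbeta\|_0\le n/\lambda_n$.
\end{itemize}
\end{theorem}

Part (b) is what makes a global result possible. When $\lambda_n$ is a large multiple of $\log p_n$, it forces every fixed point to be so sparse that $l$ is curved in its direction, even though $p_n$ may far exceed $n$.

\subsection{Convergence of the coordinate-wise algorithm}\label{s:cyc}
Define
\[
\cT(b,\kappa)=\begin{cases}0,&|b|<2\sqrt{\lambda_n\kappa},\\
\{b+\mathrm{sign}(b)\sqrt{b^2-4\lambda_n\kappa}\}/(2\kappa),&\text{otherwise.}\end{cases}
\]
The thresholding equation of Kawaguchi et al.\ (2021) is
\begin{equation}\label{eq:thr}
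\beta_j=\cT\{\kappa_j\beta_j+\dot l_j(\bbeta),\kappa_j\},\qquad\kappa_j=-\ddot l_{jj}(\bbeta),\qquad j=1,\ldots,p_n.
\end{equation}
Their Theorem 1 states it for a quadratic approximation of $l$, and \textsc{cycBAR} replaces each $\beta_j$ in turn by the right-hand side. A nonzero value of $\cT$ is the root of larger modulus of $\kappa t^2-bt+\lambda_n$, whose roots have product $\lambda_n/\kappa$. Thus (\ref{eq:thr}) says that, for each $j$,
\begin{equation}\label{eq:equiv}
\beta_j=0\text{ and }|\dot l_j(\bbeta)|<2\sqrt{\lambda_n\kappa_j},
\quad\text{or}\quad
\beta_j\dot l_j(\bbeta)=\lambda_n\text{ and }\kappa_j\beta_j^2\ge\lambda_n.
\end{equation}
By (\ref{eq:crude}), every solution belongs to
\[
\cF=\big\{\bbeta\in\mathbb R^{p_n}:\ g(\bbeta)=\bbeta,\ \|\dot l(\bbeta)\|_\infty\le4K\sqrt{n\lambda_n}\big\}.
\]
Algorithm \ref{alg} keeps the same update but chooses $\kappa_j$ by backtracking, in the manner of Beck and Teboulle (2009). Each test takes $O(n)$ operations with the forward-backward scan of Kawaguchi et al.\ (2021).

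\begin{algorithm}[t]
\footnotesize
\caption{Safeguarded \textsc{cycBAR}}\label{alg}
Choose any $\bbeta$ and set $\kappa_j=-\ddot l_{jj}(\bbeta)$ for all $j$\;
\For{$s=1,2,\ldots$}{
\For{$j=1,\ldots,p_n$}{
$\Delta=\cT\{\kappa_j\beta_j+\dot l_j(\bbeta),\kappa_j\}-\beta_j$\;
\While{$l(\bbeta+\Delta\be_j)<l(\bbeta)+\Delta\dot l_j(\bbeta)-\kappa_j\Delta^2/4$}{double $\kappa_j$ and recompute $\Delta$\;}
$\beta_j\leftarrow\beta_j+\Delta$\;}}
\end{algorithm}

\begin{theorem}[Convergence]\label{th:conv}\mbox{}
\begin{itemize}
\item[(a)] If $4\lambda_n\le n-1<\lambda_ne^{\lambda_n+1}$, there is a data set with $p_n=1$ on which (\ref{eq:thr}) has no solution and \textsc{cycBAR} fails to converge from every initial value. This includes $\lambda_n=\log n$ for all $n\ge11$.
\item[(b)] Replace $l$ by a fixed quadratic $-\|\tilde{\mathbf y}-\tilde{\mathbf X}\bbeta\|_2^2/2$ with $\tilde{\mathbf X}$ nonsingular. For Lebesgue-almost every $\tilde{\mathbf y}$, \textsc{cycBAR} converges from every initial value to a solution of (\ref{eq:thr}).
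\item[(c)] For every data set, $\lambda_n>0$ and initial value, Algorithm \ref{alg} converges to a point of $\cF$, and its signs are eventually constant. Any convergent run of the unmodified \textsc{cycBAR} also has its limit in $\cF$.
\end{itemize}
\end{theorem}

\begin{remark}(Order of the updates)
We evaluate derivatives at the current vector, as is usual in cyclic methods. The pseudo-code of Kawaguchi et al.\ (2021) evaluates them at the result of the previous sweep. Part (a) and the last assertion of (c) hold under either reading.
\end{remark}

\subsection{Uniqueness and the oracle property}\label{s:unique}
Let $S$ be the support of $\bbeta_0$, and put
\[
q_n=|S|\ge1,\qquad a_n=\min_{j\in S}|\beta_{0j}|,\qquad\Theta_n=\sum_{j\in S}\beta_{0j}^{-2}.
\]
The oracle estimator $\tilde\bbeta$ maximizes $l$ over the vectors supported on $S$. Let $\Omega$ be the information matrix defined in Section \ref{a:cond}. Extending vectors indexed by $S$ with zeros, let $\cV$ consist of the coordinate vectors $\be_1,\ldots,\be_{p_n}$ and
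\[
\bv^{(j)}=\Omega_{SS}^{-1}\be_j\quad(j\in S),\qquad
\bv^{(j)}=\be_j-\Omega_{SS}^{-1}\Omega_{Sj}\quad(j\notin S).
\]
Set $B_n=\max_{\bv\in\cV}\sum_{j\in S}|v_j/\beta_{0j}|$, so that $B_n\ge1/a_n$. Conditions (C1)--(C3) of Section \ref{a:cond} require independent censoring, bounded covariates, two moment bounds and a nondegenerate covariance, all in terms of a fixed $K$. Below, $c$ and $C$ denote positive constants depending only on $K$.

\begin{theorem}[Uniqueness and oracle property]\label{th:main}
Assume (C1)--(C3). There is a constant $\nu>0$, depending only on $K$, such that if
\begin{equation}\label{eq:rate}
\lambda_n\to\infty,\qquad\log p_n\le\nu^2\lambda_n,\qquad q_n\lambda_n\le\nu^2n,
\end{equation}
then the following hold with probability tending to one.
\begin{itemize}
\item[(a)] Every $\bbeta\in\cF$ satisfies $\|\bbeta-\bbeta_0\|_2^2\le Cq_n\lambda_n/n$ and $\|\bbeta\|_0\le Cq_n$.
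\item[(b)] If in addition
\begin{equation}\label{eq:signal}
\lambda_n\max(q_n^2,B_n^2)\le\nu^2n,
\end{equation}
then $\cF$ consists of one point $\hat\bbeta$, which is the unique solution of (\ref{eq:thr}) in $\mathbb R^{p_n}$. It has the same signs and zeros as $\bbeta_0$, and $\|\hat\bbeta-\bbeta_0\|_\infty\le\sqrt{\lambda_n/n}$. Algorithm \ref{alg} converges to $\hat\bbeta$ from every initial value.
\item[(c)] Under (\ref{eq:signal}),
\[
c\lambda_n\sqrt{\Theta_n}/n\le\|\hat\bbeta-\tilde\bbeta\|_2\le C\lambda_n\sqrt{\Theta_n}/n.
\]
\end{itemize}
In particular, under (\ref{eq:signal}), $\sqrt n\|\hat\bbeta-\tilde\bbeta\|_2\to0$ in probability if and only if $\lambda_n^2\Theta_n=o(n)$.
\end{theorem}

\begin{remark}\label{rm:signal}(The signal condition)
Under (C1)--(C3) we have $\max(q_n,B_n)\le C\sqrt{\Theta_n}$, so (\ref{eq:signal}) holds for every design as soon as $\lambda_n\Theta_n\le cn$. If the vectors in $\cV$ have bounded $\ell_1$ norms, then $B_n=O(1/a_n)$. With $\lambda_n\asymp\log p_n$, the requirements are then $a_n\gtrsim\sqrt{\log p_n/n}$ and $q_n^2\log p_n\lesssim n$. For a fixed true model, selection is consistent up to $\log p_n=o(n)$. Equivalence to $\tilde\bbeta$, and with it the normal limit of Fine and Gray (1999), holds up to $\log p_n=o(\sqrt n)$.
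\end{remark}

One might hope that (\ref{eq:rate}) and $a_n\gg\sqrt{\lambda_n/n}$ suffice for part (b) in every design. The next theorem shows that they do not: the order of the bound $\lambda_n\Theta_n\le cn$ cannot be improved in general. Nor can the order $\log p_n$ of the penalty.

\begin{theorem}[Sharpness]\label{th:sharp}\mbox{}
\begin{itemize}
\item[(a)] Assume (C1)--(C3). Let the model for the outcome and the covariates in $S$ be fixed, and let the other covariates be independent symmetric signs, independent of everything else. If $\lambda_n\to\infty$, $\lambda_n=o(n)$ and $\lambda_n\le c\log p_n$, then with probability tending to one every point of $\cF$ selects a covariate outside $S$.
\item[(b)] Let $K$ be a sufficiently large absolute constant. Suppose that (\ref{eq:rate}) holds, $p_n>q_n$, $q_n^2\lambda_n=o(n)$, $\lambda_n/n\le a_n^2\le1/q_n$ and $\lambda_nq_n/(na_n^2)\to\infty$. There are models satisfying (C1)--(C3), with all nonzero coefficients equal to $a_n$, in which with probability tending to one no point of $\cF$ has the same signs and zeros as $\bbeta_0$.
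\end{itemize}
\end{theorem}

\subsection{Relation to the original BAR estimator}\label{s:ridge}
\begin{theorem}[The ridge initial value]\label{th:ridge}\mbox{}
\begin{itemize}
\item[(a)] Assume (C1)--(C3), (\ref{eq:rate}), $\lambda_n\Theta_n=o(n)$, $p_n=o(na_n^2)$ and $\xi_n\|\bbeta_0\|_2=o(na_n)$. With probability tending to one, $\|\bbeta^{(k)}-\hat\bbeta\|_2\le2^{-k}a_n$ for all $k$. The BAR estimator then equals $\hat\bbeta$.
\item[(b)] Let all covariates be independent symmetric signs, and let $\xi_n\ge1$, $\lambda_n\ge\log p_n$ and $p_n/n^3\to\infty$. Whatever the value of $\bbeta_0$, the BAR estimator is $\mathbf 0$ with probability tending to one.
\end{itemize}
\end{theorem}

\begin{remark}(Comparison of the rate conditions)
The oracle theorem of Kawaguchi et al.\ (2021) assumes $p_n^4=o(n)$, and its proof also uses $p_n=o(\lambda_n)$. Part (a) drops the first requirement and replaces the second by $\log p_n\le\nu^2\lambda_n$. Their other rate conditions imply ours, including $\lambda_n^2\Theta_n=o(n)$. Part (b) shows that in higher dimensions the BAR estimator need not solve (\ref{eq:thr}), even when Algorithm \ref{alg} recovers the true model.
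\end{remark}

\section{Discussion}\label{s:disc}
Under the conditions of Theorem \ref{th:main}(b), the thresholding equation singles out one fixed point of the exact BAR map. The coordinate-wise algorithm therefore incurs no error from its quadratic approximations, and its safeguarded version needs no preliminary estimator.

Our conditions include bounded covariates, as do those of Hou et al.\ (2019). They are not implied by the high-level conditions of Kawaguchi et al.\ (2021). We have not optimized $\nu$ or bounded the number of sweeps of Algorithm \ref{alg}. The restriction $q_n^2\lambda_n\lesssim n$ may be unnecessary for special designs. Finally, Theorem \ref{th:ridge} leaves open the behavior of the ridge-initialized iteration for $p_n$ between $na_n^2$ and $n^3$.

\begin{thebibliography}{99}\small
\bibitem{an} Antoniadis, A. (2007). Wavelet methods in statistics: some recent developments and their applications. {\it Stat. Surv.} 1, 16--55.
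\bibitem{abs} Attouch, H., J. Bolte and B. F. Svaiter (2013). Convergence of descent methods for semi-algebraic and tame problems. {\it Math. Program.} 137, 91--129.
\bibitem{bt} Beck, A. and M. Teboulle (2009). A fast iterative shrinkage-thresholding algorithm for linear inverse problems. {\it SIAM J. Imaging Sci.} 2, 183--202.
\bibitem{blm} Bitouz\'e, D., B. Laurent and P. Massart (1999). A Dvoretzky--Kiefer--Wolfowitz type inequality for the Kaplan--Meier estimator. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 35, 735--763.
\bibitem{bfj} Bradic, J., J. Fan and J. Jiang (2011). Regularization for Cox's proportional hazards model with NP-dimensionality. {\it Ann. Statist.} 39, 3092--3120.
\bibitem{cmp} Cubadda, G., L. Margaritella and O. Prifti (2026). Broken adaptive ridge in high-dimensional vector autoregressions. arXiv:2611.18227.
\bibitem{dai} Dai, L., K. Chen, Z. Sun, Z. Liu and G. Li (2018). Broken adaptive ridge regression and its asymptotic properties. {\it J. Multivariate Anal.} 168, 334--351.
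\bibitem{fgs} Fan, J., W. Gong and Q. Sun (2021). A provable two-stage algorithm for penalized hazards regression. arXiv:2107.02730.
\bibitem{fg} Fine, J. P. and R. J. Gray (1999). A proportional hazards model for the subdistribution of a competing risk. {\it J. Amer. Statist. Assoc.} 94, 496--509.
\bibitem{fn} Frommlet, F. and G. Nuel (2016). An adaptive ridge procedure for $L_0$ regularization. {\it PLoS ONE} 11, e0148620.
\bibitem{gr} Gorodnitsky, I. F. and B. D. Rao (1997). Sparse signal reconstruction from limited data using FOCUSS. {\it IEEE Trans. Signal Process.} 45, 600--616.
\bibitem{hbx} Hou, J., J. Bradic and R. Xu (2019). Inference under Fine--Gray competing risks model with high-dimensional covariates. {\it Electron. J. Stat.} 13, 4449--4507.
\bibitem{kssl} Kawaguchi, E. S., J. I. Shen, M. A. Suchard and G. Li (2021). Scalable algorithms for large competing risks data. {\it J. Comput. Graph. Statist.} 30, 685--693. We refer to the version arXiv:1911.02720.
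\bibitem{km} Koltchinskii, V. and S. Mendelson (2015). Bounding the smallest singular value of a random matrix without concentration. {\it Int. Math. Res. Not.} 2015, 12991--13008.
\bibitem{lw} Loh, P.-L. and M. J. Wainwright (2017). Support recovery without incoherence: a case for nonconvex regularization. {\it Ann. Statist.} 45, 2455--2482.
\bibitem{seon} Seon, S., D. Bandyopadhyay, S. Park, D. Kim and T. Choi (2026). Censored broken adaptive ridge rank regression via induced smoothing. arXiv:2606.31094.
\bibitem{she} She, Y. (2009). Thresholding-based iterative selection procedures for model selection and shrinkage. {\it Electron. J. Stat.} 3, 384--415.
\bibitem{sun} Sun, Z., Y. Liu, K. Chen and G. Li (2022). Broken adaptive ridge regression for right-censored survival data. {\it Ann. Inst. Statist. Math.} 74, 69--91.
\bibitem{vw} van der Vaart, A. W. and J. A. Wellner (1996). {\it Weak Convergence and Empirical Processes}. Springer.
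\bibitem{zz} Zhang, C.-H. and T. Zhang (2012). A general theory of concave regularization for high-dimensional sparse estimation problems. {\it Statist. Sci.} 27, 576--593.
\end{thebibliography}

\newpage
\appendix
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section{Conditions, lemmas and proofs}
We drop the subscript $n$ from $p_n,q_n,\lambda_n,\xi_n,\Theta_n$ and $B_n$, and write $\|\cdot\|$ for $\|\cdot\|_2$. Constants may change from line to line. In Sections \ref{a:1} and \ref{a:2} they may depend on the data, $\lambda$ and the initial value. Elsewhere they depend only on $K$, and in particular not on $\nu$, which is chosen last.

\subsection{Regularity conditions}\label{a:cond}
The subjects are independent and identically distributed. Their distribution may depend on $n$, but $K$ does not. Write $(X,\delta,\epsilon,\bz)$ for a generic subject and $\eta=\bz'\bbeta_0$.
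\begin{description}
\item[(C1)] Model (\ref{eq:model}) holds, $C_i$ is independent of $(T_i,\epsilon_i,\bz_i)$, and neither $T_i$ nor $C_i$ has an atom in $[0,\tau]$. Both $\Pr(X>\tau)$ and $\Pr(X\le\tau,\delta\epsilon=1)$ are at least $1/K$.
\item[(C2)] $\|\bz\|_\infty\le K$, $Ee^{8|\eta|}\le K$, and $E(\bv'\bz)^4\le K$ for all unit vectors $\bv$.
\item[(C3)] $\var(\bv'\bz\mid X>\tau)\ge1/K$ for all unit vectors $\bv$.
\end{description}
Since $l$ is unchanged by translating the covariates, they may be centered before (C2) is checked. Let $W(t)$ be $\hat W(t)$ with $G$ in place of $\hat G$. Let $\mathbf m(t)$ and $V(t)$ be the mean and covariance of $\bz$ under the law with density proportional to $W(t)e^\eta$, and define
\[
\Omega=E\{I(X\le\tau,\delta\epsilon=1)V(X)\}.
\]

\subsection{Proof of Theorem \ref{th:sparse}}\label{a:1}
We use the following special case of Attouch et al.\ (2013, Theorem 2.9).

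\begin{lemma}\label{lem:kl}
Let $F$ be real analytic on an open set, and let the sequence $\bx_k$ stay in a compact subset of that set. If, for all large $k$,
\[
F(\bx_k)-F(\bx_{k+1})\ge c\|\bx_{k+1}-\bx_k\|^2,\qquad\|\nabla F(\bx_{k+1})\|\le C\|\bx_{k+1}-\bx_k\|,
\]
then $\bx_k$ converges.
\end{lemma}

(a) We adapt the logarithmic descent function of Gorodnitsky and Rao (1997). By (\ref{eq:crude}) and (\ref{eq:foc}),
\begin{equation}\label{eq:trap}
|\beta_j^{(k)}|\le\lambda/(8Kn)\quad\Longrightarrow\quad|\beta_j^{(k+1)}|\le|\beta_j^{(k)}|/4.
\end{equation}
Let $A$ be the set of coordinates that never satisfy the inequality on the left. Put $\bx_k=\bbeta_A^{(k)}$ and $t_k=2^{-k}$. Then $\|\bbeta^{(k)}_{A^c}\|_1\le Ct_k^2$.

Let $u_j=\beta_j^{(k+1)}/\beta_j^{(k)}$. Compare the value of (\ref{eq:g}) at its minimizer with its value at $(\bx_k,\mathbf 0)$. Strong convexity of the penalty gives
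\[
l(\bbeta^{(k+1)})-l(\bx_k,\mathbf 0)\ge\frac\lambda2\sum_{j\in A}\{u_j^2-1+(u_j-1)^2\}.
\]
Define $F(\bx,t)=-l(\bx,\mathbf 0)+\lambda\sum_{j\in A}\log|x_j|+Mt^2$. We have $u^2-1\ge2\log|u|$ and $|l(\bbeta^{(k+1)})-l(\bx_{k+1},\mathbf 0)|\le Ct_{k+1}^2$. For a large enough $M$, therefore,
\[
F(\bx_k,t_k)-F(\bx_{k+1},t_{k+1})\ge\frac\lambda2\sum_{j\in A}(u_j-1)^2+(t_k-t_{k+1})^2.
\]
The coordinates of $\bx_k$ are bounded away from zero. Since $l\le0$ and $F$ decreases, they are also bounded. This gives the first hypothesis of Lemma \ref{lem:kl} for the sequence $(\bx_k,t_k)$. By (\ref{eq:foc}), the derivative of $F$ in $x_j$ at $(\bx_{k+1},t_{k+1})$ is
\[
\lambda(1-u_j^2)/\beta_j^{(k+1)}+O(t_{k+1}^2),
\]
and its derivative in $t$ is $2M(t_k-t_{k+1})$. This gives the second hypothesis. Hence $\bbeta^{(k)}$ converges, and passing to the limit in (\ref{eq:foc}) shows that the limit is a fixed point.

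(b) Put $y_k=\bz_k'\bbeta$. For a nonzero $\bw\in[0,1]^n$ define
\[
\bar y(\bw)=\frac{\sum_kw_ky_ke^{y_k}}{\sum_kw_ke^{y_k}},\qquad
\Phi(\bw)=\sum_kw_ke^{y_k-\bar y(\bw)-1}\ge0,
\]
and set $\Phi(\mathbf 0)=0$. With $u=y_k-\bar y(\bw)$, differentiation gives $\partial\Phi/\partial w_k=(1-u)e^{u-1}$. Moreover,
\begin{equation}\label{eq:pot}
u_++(1-u)e^{u-1}\le1.
\end{equation}
For $u\ge0$ this is the inequality $(1-u)(e^{u-1}-1)\le0$, and for $u<0$ it follows from $(1-u)e^u\le1$.

List $\cE$ as $i_1,\ldots,i_d$ in decreasing order of time. Let $\bw^{(0)}=\mathbf 0$ and $\bw^{(s)}=(\hat W_k(X_{i_s}))_k$. These vectors increase coordinatewise with $s$. Coordinate $i_s$ equals $0$ in $\bw^{(s-1)}$ and $1$ in $\bw^{(s)}$. Join $\bw^{(s-1)}$ to $\bw^{(s)}$ by raising one coordinate at a time, with $i_s$ last. The whole path has length at most $n$.

While $w_k$ is raised, $\bar y$ moves toward $y_k$, so $u_+$ does not increase. The integral of $u_+$ over the leg that ends at $\bw^{(s)}$ is therefore at least $y_{i_s}-\bar y(\bw^{(s)})$. Integrating (\ref{eq:pot}) along the path yields
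\[
\bbeta'\dot l(\bbeta)=\sum_{s=1}^d\{y_{i_s}-\bar y(\bw^{(s)})\}\le n-\Phi(\bw^{(d)})\le n.
\]
At a fixed point the left-hand side equals $\lambda\|\bbeta\|_0$. $\Box$

\subsection{Proof of Theorem \ref{th:conv}}\label{a:2}
We recover a penalty from the thresholding rule, as in Antoniadis (2007) and She (2009). Let $P_\kappa(t)=\lambda\phi(|t|\sqrt{\kappa/\lambda})$, where $\phi(u)=2u-u^2/2$ for $u\le1$ and $\phi(u)=3/2+\log u$ for $u\ge1$. The even function $\kappa t^2/2+P_\kappa(t)$ has derivative $2\sqrt{\lambda\kappa}$ on $(0,\sqrt{\lambda/\kappa}]$ and strictly increasing derivative $\kappa t+\lambda/t$ beyond. Hence $\cT(b,\kappa)$ minimizes the convex function
\begin{equation}\label{eq:prox}
t\mapsto\kappa t^2/2-bt+P_\kappa(t).
\end{equation}
The minimizer is unique unless $|b|=2\sqrt{\lambda\kappa}$. In that case the minimizers form the segment from $0$ to $\mathrm{sign}(b)\sqrt{\lambda/\kappa}$. Every nonzero update $\beta_j^+$ of a vector $\bbeta$ satisfies
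\begin{equation}\label{eq:upd}
|\beta_j^+|\ge\sqrt{\lambda/\kappa_j},\qquad\kappa_j(\beta_j^+-\beta_j)-\dot l_j(\bbeta)+\lambda/\beta_j^+=0.
\end{equation}

We prove (c) first. Consider a convergent run in which all $\kappa_j\le4K^2n$; this covers the unmodified algorithm. If the $j$th coordinate of the limit is nonzero, (\ref{eq:upd}) gives $\beta_j\dot l_j=\lambda$ and $|\dot l_j|\le2K\sqrt{n\lambda}$ at the limit. Otherwise that coordinate is eventually zero, and the threshold gives $|\dot l_j|\le4K\sqrt{n\lambda}$. So the limit lies in $\cF$.

In Algorithm \ref{alg}, (\ref{eq:crude}) shows that no doubling occurs once $\kappa_j\ge2K^2n$. Thus the $\kappa_j$ never exceed $4K^2n$ and are eventually constant. From then on, let $F=-l+\sum_jP_{\kappa_j}(\beta_j)$, which is nonnegative and coercive. Minimality in (\ref{eq:prox}) gives
\[
P_{\kappa_j}(\beta_j+\Delta)-P_{\kappa_j}(\beta_j)\le\Delta\dot l_j(\bbeta)-\kappa_j\Delta^2/2.
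\]
Together with the test, this shows that each update lowers $F$ by at least $\kappa_j\Delta^2/4$. The iterates are therefore bounded and the steps tend to zero. By (\ref{eq:upd}), the signs are eventually constant.

On the final support $A$, the values of $F$ at the iterates differ by a constant from those of $-l+\lambda\sum_{j\in A}\log|\beta_j|$. By (\ref{eq:upd}) and (\ref{eq:crude}), the gradient of this analytic function of $\bbeta_A$ at the end of a sweep is at most a constant times the change during that sweep. Lemma \ref{lem:kl} gives convergence.

(a) Let one subject have $z=1$ and fail first, from cause 1. Let the other $m=n-1$ subjects have $z=0$ and no cause 1 event. Then $l(\beta)=\beta-\log(e^\beta+m)$. As $\dot l(0)^2/\{-\ddot l(0)\}=m\ge4\lambda$, the update moves $0$. A nonzero fixed point would satisfy $m(\beta-\lambda)=\lambda e^\beta$. This is impossible, because $e^\beta\ge e^{\lambda+1}(\beta-\lambda)$ and $m<\lambda e^{\lambda+1}$. So (\ref{eq:thr}) has no solution. By the proof of (c), a convergent run would be eventually zero, which is also impossible.

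(b) Let $H=\tilde{\mathbf X}'\tilde{\mathbf X}$, $\bd=\tilde{\mathbf X}'\tilde{\mathbf y}$ and $\kappa_j=H_{jj}$. Each update now minimizes $F$ exactly in one coordinate, so the iterates are bounded and the values of $F$ converge. Let $(\bbeta,\bbeta^+)$ be a limit point of the pairs formed by the start and end of a sweep. By continuity, both $\beta_j$ and $\beta_j^+$ minimize (\ref{eq:prox}) with $\kappa=\kappa_j$ and
\[
b=b_j=d_j-\sum_{i<j}H_{ji}\beta_i^+-\sum_{i>j}H_{ji}\beta_i.
\]
Let $A=\{j:|b_j|>2\sqrt{\lambda\kappa_j}\}$. For $j\in A$ we have $\beta_j=\beta_j^+$ and $b_j=\kappa_j\beta_j+\lambda/\beta_j$. For $j\notin A$, both values lie in $\{0,\pm\sqrt{\lambda/\kappa_j}\}$ by (\ref{eq:upd}).

Suppose that $|b_k|=2\sqrt{\lambda\kappa_k}$ for some $k$. Then the $|A|+1$ numbers $d_j$, $j\in A\cup\{k\}$, are given by one of finitely many smooth functions of the $|A|$ variables $\bbeta_A$. This confines $\bd$ to a null set that does not depend on the initial value.

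Outside that set, $\bbeta=\bbeta^+$ and $\bbeta$ solves (\ref{eq:thr}). The steps therefore tend to zero, so the set of limit points is connected. A solution with support $A$ satisfies $H_{AA}\bbeta_A+(\lambda/\beta_j)_{j\in A}=\bd_A$. By Sard's theorem, for almost every $\bd$ all such solutions are isolated, and hence countable. A countable connected subset of $\mathbb R^p$ is a single point. $\Box$

\subsection{Two lemmas on the pseudo likelihood}
Define $D(\bbeta,\btheta)=(\bbeta-\btheta)'\{\dot l(\btheta)-\dot l(\bbeta)\}$. The next lemma uses the small-ball method (Koltchinskii and Mendelson, 2015).

\begin{lemma}[Curvature]\label{lem:curv}
Under (C1)--(C3), $\|\bbeta_0\|\le C$ and the eigenvalues of $\Omega$ lie in $[c,C]$. Assume also (\ref{eq:rate}) with $\nu$ small. There is $\mu>0$, depending only on $K$, such that with probability tending to one, for all $\btheta$ with $\|\btheta-\bbeta_0\|_1\le1$, we have $\pi_{ik}(\btheta)\le Ce^{\eta_k}/n$ and
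\begin{equation}\label{eq:curv}
D(\btheta+\bh,\btheta)\ge\mu n\min(\|\bh\|^2,\|\bh\|)\quad\text{whenever }\|\bh\|_0\le2n/\lambda.
\end{equation}
If $p=o(n)$, the restriction on $\|\bh\|_0$ can be omitted.
\end{lemma}

{\bf Proof.} Applying (C3) in the direction of $\bbeta_0$ and using (C2) gives $\|\bbeta_0\|\le C$. Let $\bv$ be a unit vector, $x\in\mathbb R$ and $Y=\bv'\bz-x$. Conditionally on $X>\tau$, we have $EY^2\ge1/K+(EY)^2$ and $EY^4\le C+8(EY)^4\le C(EY^2)^2$. The Paley--Zygmund inequality and the tail bound on $\eta$ from (C2) give
\begin{equation}\label{eq:ball}
\Pr(X>\tau,\ \eta\ge-C,\ |\bv'\bz-x|\ge c)\ge c.
\end{equation}
As $W(t)=1$ when $X>\tau$, it follows that $E\{W(t)e^\eta\}\in[c,C]$ and $\bv'V(t)\bv\ge c$. H\"older's inequality gives $|\bv'\mathbf m(t)|\le C$ and $\bv'V(t)\bv\le C$. This proves the claim about $\Omega$.

Let $s=\min(p,\lfloor2n/\lambda\rfloor)$. For $\bv$ supported on a given set of size $s$, the events in (\ref{eq:ball}) form a class of VC dimension at most $Cs$. The expected supremum of the difference between their empirical and true probabilities is at most $C\sqrt{s/n}=o(1)$ (van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.14.1). By the bounded differences inequality, this supremum exceeds half the right-hand side of (\ref{eq:ball}) with probability at most $e^{-cn}$. There are at most $p^s\le e^{2\nu^2n}$ supports. For small $\nu$, therefore, with probability tending to one each of these events contains at least $cn$ subjects. If $p=o(n)$, we take $s=p$ and a single support.

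By Chebyshev's inequality we may also assume $|\cE|\ge cn$ and $\sum_ke^{\eta_k}\le Cn$. Since $|\bz_k'(\btheta-\bbeta_0)|\le K$, the denominator of $\pi_{ik}(\btheta)$ lies in $[cn,Cn]$. This gives the upper bound on $\pi_{ik}$, and shows that $\pi_{ik}(\btheta)\ge c/n$ when $X_k>\tau$ and $\eta_k\ge-C$.

With $U_i=\bh'\bz-E_{\pi_i(\btheta)}\bh'\bz$, concavity of $l$ gives
\[
D(\btheta+\bh,\btheta)\ge l(\btheta)+\bh'\dot l(\btheta)-l(\btheta+\bh)=\sum_{i\in\cE}\log E_{\pi_i(\btheta)}e^{U_i}.
\]
Under $\pi_i(\btheta)$, the variable $U_i$ has mean zero, and $|U_i|\ge c\|\bh\|$ with probability at least $c$. Since $e^u\ge1+u+\min(u^2,1)/3$, the sum is at least $\mu n\|\bh\|^2$ for $\|\bh\|\le1$. It is convex in $\bh$ and vanishes at $\mathbf 0$, so it is at least $\mu n\|\bh\|$ for $\|\bh\|>1$. $\Box$

\medskip
The lemma implies $\|\bv\|\le C$ for $\bv\in\cV$. By the Cauchy--Schwarz inequality, $B\le C\sqrt\Theta$ and $q\le\|\bbeta_0\|\sqrt\Theta\le C\sqrt\Theta$, as claimed in Remark \ref{rm:signal}.

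\begin{lemma}[Expansion of the score]\label{lem:score}
Assume (C1)--(C3) and (\ref{eq:rate}) with $\nu$ small. Then $\|\dot l(\bbeta_0)\|=O_p(\sqrt{np})$, and $\|\dot l(\bbeta_0)\|_\infty\le C\nu\sqrt{n\lambda}$ with probability tending to one. If also $q^2\lambda\le\nu^2n$, then with probability tending to one,
\begin{align}
|\bv'\{\dot l(\bbeta_0+\bh)+n\Omega\bh\}|&\le C(\nu\sqrt{n\lambda}+n\|\bh\|^2),\label{eq:lin}\\
-\bd'\ddot l(\bbeta_0+\bh)\bd&\le Cn\|\bd\|^2\label{eq:upper}
\end{align}
for all $\bv\in\cV$ and all $\bh,\bd$ supported on $S$ with $\|\bh\|_1\le1$.
\end{lemma}

{\bf Proof.} Put $r=\nu^2\lambda$, so that $r\to\infty$ and $p\le e^r$. For the first two claims, let $\bv$ range over the coordinate vectors only. For the others, let it range over $\cV$. Write $\Pn$ for the sample average. Inequalities between random quantities below hold with probability tending to one.

{\it Step 1: uniform deviations.} We first note that $\max_\bv\Pn(\bv'\bz)^4\le C$. This is immediate for coordinate vectors. For $\bv\in\cV$, the variable $Y=(\bv'\bz)^4$ has bounded mean and lies in $[0,b]$ with $b=Cq^2$. Then $Ee^{Y/b}\le e^{2EY/b}$ and $n/q^2\ge r$, so $\Pr(\Pn Y>C)\le e^{-2r}$ for a large $C$. A union bound over at most $2p$ vectors proves the claim. Also $\Pn e^{4\eta}\le C$ by Chebyshev's inequality.

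Consider the following functions of one subject, which number at most $Cp^3$:
\begin{itemize}
\item[(i)] $f_1f_2e^\eta$, where $f_1\in\{1,z_k,z_kz_m\}$ and $f_2\in\{1,\bv'\bz,|\bv'\bz|\}$;
\item[(ii)] the functions in (i) multiplied by $I(X\le\tau,\delta\epsilon=2)/G(X)$;
\item[(iii)] $\bv'\{\bz-\mathbf m(X)\}$ and $\bv'V(X)\be_k$, each multiplied by $I(X\le\tau,\delta\epsilon=1)$.
\end{itemize}
Each such $f$ is bounded in modulus by $C(1+|\bv'\bz|)(1+e^\eta)$. Hence $Ef^2\le C$ and $\max_f\Pn f^2\le C$. Define
\[
\Delta_f=\sup_{t\ge0}|(\Pn-E)\{fI(X\ge t)\}|.
\]
For $x\ge C/\sqrt n$, symmetrization (van der Vaart and Wellner, 1996, Lemma 2.3.7) gives
\[
\Pr\Big(\max_f\Delta_f>x\Big)\le4\Pr\Big(\max_f\sup_t\Big|\sum_k\sigma_kf_kI(X_k\ge t)\Big|>nx/4\Big),
\]
where the $\sigma_k$ are independent symmetric signs and $f_k$ is the value of $f$ for subject $k$. Given the data, the supremum over $t$ is a maximum of partial sums. The inequalities of L\'evy and Hoeffding thus bound the right-hand side by $Cp^3e^{-cnx^2}+o(1)$. It follows that $\max_f\Delta_f\le C\sqrt{r/n}$. Symmetrization and Doob's inequality also give $E\Delta_f^2\le C/n$ for each $f$.

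{\it Step 2: the derivatives at $\bbeta_0$.} Bitouz\'e et al.\ (1999) show that, for an absolute constant $C$,
\[
\Pr\Big\{\sqrt n\sup_t\Pr(T>t)|\hat G(t)-G(t)|>x\Big\}\le2.5\,e^{-2x^2+Cx}.
\]
By (C1), therefore, $\omega=\max_k\sup_{t\le\tau}|\hat W_k(t)-W_k(t)|=O_p(n^{-1/2})$. For $f$ in (i), with counterpart $f^*$ in (ii),
\[
\sup_{t\le\tau}|\Pn\{\hat W(t)f\}-E\{W(t)f\}|\le\Delta_f+2\Delta_{f^*}+C\omega\le C\sqrt{r/n}.
\]
Both averages lie in $[c,C]$ when $f=e^\eta$. Under $\pi_i(\bbeta_0)$, the mean of $\bv'\bz$ and its covariance with $z_k$ are thus within $C\sqrt{r/n}$ of $\bv'\mathbf m(X_i)$ and $\bv'V(X_i)\be_k$.

Independent censoring gives $E\{W(t)\mid\bz\}=G(t)\{1-F_1(t;\bz)\}$. Consequently
\[
\Pr(X\in dt,\delta\epsilon=1\mid\bz)=E\{W(t)\mid\bz\}e^\eta h_{10}(t)\,dt.
\]
The first function in (iii) therefore has mean zero, and the second has mean $\bv'\Omega\be_k$. Summing over $\cE$, we obtain
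\begin{equation}\label{eq:at0}
|\bv'\dot l(\bbeta_0)|\le C\sqrt{nr},\qquad|\bv'\{\ddot l(\bbeta_0)+n\Omega\}\be_k|\le C\sqrt{nr}.
\end{equation}
The same decomposition bounds each $|\dot l_j(\bbeta_0)|/n$ by a constant times the sum of $\omega$ and five terms $\Delta_f$. Summing squares and using $E\Delta_f^2\le C/n$ gives $\|\dot l(\bbeta_0)\|=O_p(\sqrt{np})$.

{\it Step 3: the remainder.} For $\bd$ supported on $S$, H\"older's inequality and Step 1 give
\[
\Pn\{(1+|\bv'\bz|)e^\eta(\bd'\bz)^2\}\le C\|\bd\|^2+C\sqrt{r/n}\,\|\bd\|_1^2\le C\|\bd\|^2,
\]
because $q^2r\le n$. Together with $\pi_{ik}\le Ce^{\eta_k}/n$, this proves (\ref{eq:upper}).

Let $\varphi(s)=\bv'\dot l(\bbeta_0+s\bh)$ for $0\le s\le1$. Then $-\varphi''(s)$ is the sum over $i\in\cE$ of the joint third central moments of $(\bv'\bz,\bh'\bz,\bh'\bz)$ under $\pi_i(\bbeta_0+s\bh)$. Each has modulus at most
\[
2E_{\pi_i}\{|\bv'\bz|(\bh'\bz)^2\}+6E_{\pi_i}|\bv'\bz|\,E_{\pi_i}(\bh'\bz)^2\le C\|\bh\|^2.
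\]
Taylor's theorem, (\ref{eq:at0}) and $\|\bh\|_1\le1$ now give (\ref{eq:lin}). $\Box$

\subsection{Proof of Theorem \ref{th:main}}
We work on the events of Lemmas \ref{lem:curv} and \ref{lem:score}.

(a) Let $\bbeta\in\cF$ have $N$ nonzero coordinates outside $S$, and put $\bh=\bbeta-\bbeta_0$. By Theorem \ref{th:sparse}(b), $N\le n/\lambda$, so $\|\bh\|_0\le2n/\lambda$. The fixed-point identity gives
\[
D(\bbeta,\bbeta_0)=\bh'\dot l(\bbeta_0)-\sum_{j\in S}h_j\dot l_j(\bbeta)-\lambda N.
\]
Hence
\begin{equation}\label{eq:basic}
\mu n\min(\|\bh\|^2,\|\bh\|)+\lambda N\le C\sqrt{n\lambda}\,(\nu\sqrt N+\sqrt q)\|\bh\|.
\end{equation}
The right-hand side is at most $2C\nu n\|\bh\|$, so $\|\bh\|<1$ when $\nu$ is small. It is also at most $\lambda N/2+(C\nu^2+\mu/4)n\|\bh\|^2+Cq\lambda$. Thus $n\|\bh\|^2+\lambda N\le Cq\lambda$.

(b) {\it Existence.} Let $R=2C+2$, with $C$ from (\ref{eq:lin}), and assume $R\nu\le1$. Let $Q$ be the cube of vectors $\bh$ supported on $S$ with $\|\bh\|_\infty\le R\nu\sqrt{\lambda/n}$. By (\ref{eq:signal}), every $\bh\in Q$ satisfies
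\[
\|\bh\|_1\le R\nu^2\le1,\qquad\|\bh\|_\infty\le R\nu^2/B\le a_n/2,\qquad n\|\bh\|^2\le\nu\sqrt{n\lambda}.
\]
Let $\bpsi(\bh)$ have coordinates $\lambda/(\beta_{0j}+h_j)$ on $S$ and $0$ elsewhere. For $\bv\in\cV$ we have $|\bv'\bpsi(\bh)|\le2\lambda B\le2\nu\sqrt{n\lambda}$. With (\ref{eq:lin}), this gives
\begin{equation}\label{eq:cube}
|\bv'\{\dot l(\bbeta_0+\bh)-\bpsi(\bh)+n\Omega\bh\}|\le R\nu\sqrt{n\lambda}.
\end{equation}
Taking $\bv=\bv^{(j)}$ for $j\in S$ shows that the continuous map
\[
\bh\mapsto\bh+n^{-1}\Omega_{SS}^{-1}\{\dot l(\bbeta_0+\bh)-\bpsi(\bh)\}_S
\]
sends $Q$ into itself. By Brouwer's theorem it has a fixed point $\hat\bh$. Then $\hat\bbeta=\bbeta_0+\hat\bh$ has the signs and zeros of $\bbeta_0$ and satisfies $\hat\beta_j\dot l_j(\hat\bbeta)=\lambda$ on $S$.

For $j\notin S$ we have $(\Omega\bv^{(j)})_S=\mathbf 0$. The left-hand side of (\ref{eq:cube}) at $\bv=\bv^{(j)}$ and $\bh=\hat\bh$ is therefore $|\dot l_j(\hat\bbeta)|$. For $j\in S$ we have $|\dot l_j(\hat\bbeta)|\le2\lambda B$. Thus
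\begin{equation}\label{eq:small}
\|\dot l(\hat\bbeta)\|_\infty\le R\nu\sqrt{n\lambda},
\end{equation}
and $\hat\bbeta\in\cF$. It also follows that $\hat\beta_j^2\ge\lambda/(R^2\nu^2n)$ on $S$. Letting $\bh\to\mathbf 0$ along $\be_j$ in (\ref{eq:curv}) gives $-\ddot l_{jj}(\hat\bbeta)\ge\mu n$. So $\hat\bbeta$ satisfies (\ref{eq:equiv}) when $R^2\nu^2\le\mu$.

{\it Uniqueness.} Let $\bbeta\in\cF$, and put $\bh=\bbeta-\hat\bbeta$, $s_j=\dot l_j(\hat\bbeta)$ and $s_j^*=\dot l_j(\bbeta)$. We have $\|\bh\|_0\le2n/\lambda$, and part (a) gives $\|\bh\|\le C\nu\le1$. The $j$th term of $D(\bbeta,\hat\bbeta)$ vanishes if $\beta_j=\hat\beta_j=0$. Otherwise,
\[
(s_j-s_j^*)h_j=\begin{cases}
s_js_j^*h_j^2/\lambda,&\hat\beta_j\ne0,\ \beta_j\ne0,\\
s_js_j^*h_j^2/\lambda-\lambda,&\hat\beta_j\ne0,\ \beta_j=0,\\
s_jh_j-\lambda\ \le\ s_j^2h_j^2/(4\lambda),&\hat\beta_j=0,\ \beta_j\ne0.
\end{cases}
\]
By (\ref{eq:small}) and the definition of $\cF$, each term is at most $4KR\nu nh_j^2$. Hence $\mu n\|\bh\|^2\le4KR\nu n\|\bh\|^2$, which forces $\bh=\mathbf 0$ when $\nu<\mu/(4KR)$. The claim about Algorithm \ref{alg} follows from Theorem \ref{th:conv}(c).

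(c) The existence argument with $\bpsi=\mathbf 0$ gives a zero of $\dot l_S$ in $\bbeta_0+Q$. By concavity and (\ref{eq:curv}), it is the unique oracle estimator $\tilde\bbeta$. Now $\bpsi(\hat\bh)_S=\bar H(\tilde\bbeta-\hat\bbeta)_S$, where $\bar H$ is the average of $-\ddot l_{SS}$ over the segment joining the two estimators. Its eigenvalues lie in $[\mu n,Cn]$ by (\ref{eq:curv}) and (\ref{eq:upper}). Finally, $\frac23\lambda\sqrt\Theta\le\|\bpsi(\hat\bh)\|\le2\lambda\sqrt\Theta$. $\Box$

\subsection{Proof of Theorem \ref{th:sharp}}
(a) Apply Theorem \ref{th:main} to the model with only the covariates in $S$. With probability tending to one, any point of $\cF$ that vanishes outside $S$ equals the solution $\hat\bbeta$ of that model. Condition on the data of that model, which determine $\hat\bbeta$. For $j\notin S$, the scores
\[
\dot l_j(\hat\bbeta)=\sum_k\rho_kz_{kj},\qquad\rho_k=I(k\in\cE)-\sum_{i\in\cE}\pi_{ik}(\hat\bbeta),
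\]
are then independent. By the proof of Lemma \ref{lem:curv}, at least $cn$ subjects have $X_k>\tau$ and $|\rho_k|\ge c$.

Split these subjects into $J=\lceil M\lambda\rceil=o(n)$ blocks of nearly equal size. By the Paley--Zygmund inequality and symmetry, each block contributes at least $c\sqrt{n/J}$ with probability at least $3/32$. The remaining subjects contribute a nonnegative amount with probability at least $1/2$. For a large constant $M$, it follows that $\dot l_j(\hat\bbeta)>4K\sqrt{n\lambda}$ with probability at least $(3/32)^J/2\ge e^{-C\lambda}$. This is at least $p^{-1/2}$ when $\lambda\le c\log p$ with $c$ small. Since $(1-p^{-1/2})^{p-q}\to0$, we have $\hat\bbeta\notin\cF$ with probability tending to one.

(b) Let $S=\{1,\ldots,q\}$ and $\bu=q^{-1/2}\sum_{j\in S}\be_j$. Let $\bz_S$ be a vector of independent symmetric signs conditioned on $|\bu'\bz|\le4$. Put $z_{q+1}=\bu'\bz+\zeta$, where $\zeta$ and the remaining covariates are further independent signs. Take $h_{10}=1$ on $[0,\tau]$ and $\tau=1$, with no censoring or competing events up to $\tau$.

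The conditioning removes an event of probability at most $1/16$, so the covariance of $\bz_S$ has eigenvalues at least $1-\sqrt3/4$. The vector $\bz$ is obtained from $\bz_S$ and the further signs by a linear map that is bounded and has a bounded inverse. Also $|\eta|\le4$, so $\Pr(X>\tau\mid\bz)$ is bounded away from $0$ and $1$. Conditions (C1)--(C3) thus hold with an absolute $K$. Independence of $\zeta$ gives $\bv^{(q+1)}=\be_{q+1}-\bu$.

Suppose that $\bbeta\in\cF$ has the signs and zeros of $\bbeta_0$, and put $\bh=\bbeta-\bbeta_0$. For large $n$, Theorem \ref{th:main}(a) gives $\|\bh\|_1\le Cq\sqrt{\lambda/n}\le\min(1,Cqa_n)$ and $n\|\bh\|^2\le\sqrt{n\lambda}$. By (\ref{eq:lin}), $|\dot l_{q+1}(\bbeta)-\bu'\dot l(\bbeta)|\le C\sqrt{n\lambda}$. On the other hand,
\[
\bu'\dot l(\bbeta)=\frac\lambda{\sqrt q}\sum_{j\in S}\frac1{\beta_j}\ge\frac{\lambda q^{3/2}}{\sum_{j\in S}\beta_j}\ge\frac{c\lambda\sqrt q}{a_n}.
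\]
Thus $\dot l_{q+1}(\bbeta)/\sqrt{n\lambda}\to\infty$, contrary to $\bbeta\in\cF$. $\Box$

\subsection{Proof of Theorem \ref{th:ridge}}
(a) Condition (\ref{eq:signal}) holds for large $n$. As $a_n\le C$, we have $p=o(n)$, so (\ref{eq:curv}) holds for all $\bh$. The ridge estimator satisfies $\dot l(\bbeta^{(0)})=\xi\bbeta^{(0)}$. Inserting this in $D(\bbeta^{(0)},\bbeta_0)$ gives
\[
\mu n\min(\|\bbeta^{(0)}-\bbeta_0\|,1)\le\|\dot l(\bbeta_0)\|+\xi\|\bbeta_0\|=o_p(na_n).
\]
Similarly, $\mu n\min(\|\hat\bbeta-\bbeta_0\|,1)\le\|\dot l(\bbeta_0)\|+2\lambda\sqrt\Theta=o_p(na_n)$, because $\sqrt\Theta\le a_n\Theta$. Hence $\|\bbeta^{(0)}-\hat\bbeta\|\le\min(a_n/4,1)$ with probability tending to one.

Let $\bh=\bbeta-\hat\bbeta$ satisfy this bound, and put $\bbeta^+=g(\bbeta)$, $\bh^+=\bbeta^+-\hat\bbeta$ and $s_j=\dot l_j(\hat\bbeta)$. On $S$ we have $|\hat\beta_j/\beta_j|\le2$. If $\beta_j=0$, then $j\notin S$ and $h_j^+=0$. Otherwise, by (\ref{eq:foc}) and maximization over $\beta_j^+$, the $j$th term of $D(\bbeta^+,\hat\bbeta)$ satisfies
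\[
\Big(s_j-\frac{\lambda\beta_j^+}{\beta_j^2}\Big)(\beta_j^+-\hat\beta_j)\le\frac{(s_j\beta_j^2-\lambda\hat\beta_j)^2}{4\lambda\beta_j^2}=\frac{s_j^2h_j^2}{4\lambda}\Big(1+\frac{\hat\beta_j}{\beta_j}\Big)^2.
\]
The equality uses $\lambda\hat\beta_j=s_j\hat\beta_j^2$. By (\ref{eq:curv}) and (\ref{eq:small}),
\[
\mu\min(\|\bh^+\|^2,\|\bh^+\|)\le9R^2\nu^2\|\bh\|^2/4.
\]
If $9R^2\nu^2\le\mu$, then $\|\bh^+\|\le\|\bh\|/2$, and induction completes the proof.

(b) Let $\mathbf Z$ be the $n\times p$ design matrix. The expected squared Frobenius norm of $\mathbf Z\mathbf Z'/p-I$ is at most $n^2/p$. With probability tending to one, all eigenvalues of $\mathbf Z\mathbf Z'$ are therefore at least $p/2$.

List $\cE$ as in Section \ref{a:1}. Put $y_{i_s}=s\log p$, and $y_k=0$ for $k\notin\cE$. The vector $\bbeta^*=\mathbf Z'(\mathbf Z\mathbf Z')^{-1}\mathbf y$ has $\|\bbeta^*\|^2\le2n^3(\log p)^2/p$. Under $\bbeta^*$, the linear predictor of each subject in $\cE$ exceeds all others in its risk set by at least $\log p$. So $-l(\bbeta^*)\le n\log(1+n/p)\le n^2/p$. Comparing ridge objectives, and using $l\le0$ and $\xi\ge1$, gives $\|\bbeta^{(0)}\|^2\le Cn^3(\log p)^2/p$.

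Since $\xi\bbeta^{(0)}=\dot l(\bbeta^{(0)})$, we can write $\bbeta^{(0)}=\mathbf Z'\bm\alpha$. Then
\[
\|\bbeta^{(0)}\|_\infty\le\sqrt n\,\|\bm\alpha\|\le\sqrt{2n/p}\,\|\bbeta^{(0)}\|\le Cn^2\log p/p=o(\lambda/n).
\]
By (\ref{eq:trap}), every coordinate of the iteration tends to zero. $\Box$

\end{document}
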